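\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\E}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\qtar}{\mathcal U_\hbar(\hat\g_\mu)}
\newcommand{\nop}[1]{{:}\,#1\,{:}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Affine quantum Serre relations and Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Jing, Kong and Tan showed that, on restricted modules for a twisted
quantum affinization $\qtar$, the affine quantum Serre relations amount to the
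vanishing of certain normal ordered products. We give a short, self-contained
proof of this theorem and of its general form, for every symmetrizable
Kac--Moody algebra and every diagram automorphism that they allow. Their
expansion of iterated commutators into delta functions is replaced by one
inclusion between two ideals of Laurent polynomials, which we prove by Lagrange
interpolation.
\end{abstract}
\maketitle

\section{Introduction}

We write $\qtar$ for the twisted quantum affinization that Chen, Jing, Kong and
Tan \cite{CJKT} attach to a symmetrizable Kac--Moody algebra $\g$ and a diagram
automorphism $\mu$.

\subsection{Affine quantum Serre relations}
In Drinfeld's presentation of a quantum affine algebra \cite{Dr}, the currents
$x_i^\pm(z)$ obey quadratic relations and Serre relations. On a restricted
module the quadratic relations locate the poles of a product of currents, while
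the Serre relations prescribe zeros of its numerator. These zeros, the
\emph{wheel conditions}, go back to Feigin--Odesskii \cite{FO} and Ding--Miwa
\cite{DM}. In the untwisted case Enriquez \cite{E} derived them from an identity
of delta functions. He proved it for $a_{ij}=-1,-2$, and Ding and Jing \cite{DJ}
treated the general case.

For arbitrary $\g$ and $\mu$ satisfying three linking conditions,
\cite[Theorem 5.17]{CJKT} states that the Serre relations hold on a restricted
module if and only if
\begin{equation}\label{eq:main}
\nop{x_i^\pm(q_i^{a_{ij}}w)\,x_i^\pm(q_i^{a_{ij}+2}w)\cdots
x_i^\pm(q_i^{-a_{ij}}w)\,x_j^\pm(w)}=0
\end{equation}
whenever $a_{ij}<0$. It is derived from \cite[Theorem 5.16]{CJKT}, which covers
a whole family of Serre-type relations of any length. These two statements are
the technical center of that paper. They occupy its Sections 5 and 8, and the
monoidal and Hopf structures of its Section 6 are deduced from them. The proof
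expands every iterated $g$-commutator of currents into delta functions indexed
by flags, compares the coefficients of different flags, and has to deal with
double poles when an orbit of $\mu$ contains an edge. It also uses an identity
checked by computer. More recently, Negu\c t and Wang \cite[Appendix A]{NW} have
matched twisted Serre relations with wheel conditions in finite and affine type,
one case at a time.

\subsection{A proof by interpolation}
We prove both statements (Theorems \ref{thm:A} and \ref{thm:B} below) without
computing any commutator of currents. For each ordering $\pi$ of the factors, a
product of currents equals $\pm\Omega/\Pi_\pi$, suitably expanded. Here
$\Pi_\pi$ is an explicit polynomial and $\Omega$ does not depend on $\pi$. A
Serre-type expression is therefore $\Omega$ times a sum $\Xi$ of expansions of
rational functions. If these rational functions add up to zero, then every
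$\Pi_\pi$ annihilates $\Xi$. So it is enough to show that the wheel conditions
put $\Omega$ in the ideal generated by the $\Pi_\pi$. This is Proposition
\ref{prop:key}, the new ingredient. The converse is read off from a single
coefficient.

Some of the ideas are borrowed. The factorization through $\Omega$ is standard
\cite{E,CJKT}. The annihilation of $\Xi$ is a form of the symmetry of the shuffle
pairing, and we take it from Negu\c t \cite{N1}, together with the idea of
localizing at points and looking for oriented cycles. Proposition \ref{prop:key}
is a non-symmetric relative of the theorems that certain shuffle algebras with
wheel conditions are generated in degree one \cite{NT,N2}. Lemma \ref{lem:Q10}
is Jing's identity \cite{J}, of which other proofs are in \cite{DJ,T}. None of
these results is assumed, and neither is any result of \cite{CJKT}. We use only
basic commutative algebra and the $q$-Vandermonde formula. The triangular
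decomposition and the classical limit in \cite{CJKT} are independent of the two
theorems and are not discussed here.

Section \ref{sec:def} recalls the definitions and states the theorems. Section
\ref{sec:serre} deduces them from Proposition \ref{prop:key}, and Section
\ref{sec:key} proves that proposition.

We put $\Z_N=\Z/N\Z$ and $\xi_m=\exp(2\pi\sqrt{-1}/m)$, and we let
$\binom mr_v$ be the binomial coefficient formed from
$[k]_v=(v^k-v^{-k})/(v-v^{-1})$. One sign $\pm$ is fixed once and for all, and
is omitted from currents and polynomials.

\section{Twisted quantum affinizations}\label{sec:def}

This section collects the part of \cite{CJKT} needed to state the theorems.

\subsection{Linking conditions}
Let $(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix with symmetrizing
integers $r_i>0$, and let $\mu$ be an automorphism of it of order $N$. Put
$q=e^\hbar$, $q_i=q^{r_i}$ and $\xi=\xi_N$. Let $\cO(i)$ be the orbit of $i$, let
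$N_i=|\cO(i)|$ and $d_i=N/N_i$, and set
\[
\Gamma_{ij}=\{k\in\Z_N\mid a_{i\mu^k(j)}\ne0\},\qquad
\mathbb I=\{(i,j)\mid i\notin\cO(j),\ a_{ij}<0\}.
\]
As in \cite[Section 5]{CJKT}, we assume:
\begin{itemize}
\item[(LC1)] $\sum_{p\in\cO(i)}a_{pi}>0$ for all $i$;
\item[(LC2)] $a_{i\mu^k(j)}=a_{ij}$ for $(i,j)\in\mathbb I$ and $k\in\Gamma_{ij}$;
\item[(LC3)] $\Gamma_{ij}$ is a subgroup of $\Z_N$ for $(i,j)\in\mathbb I$.
\end{itemize}
By (LC1), at most one node $p\ne i$ of $\cO(i)$ is joined to $i$. If
$\mu^k(i)$ is joined to $i$ then so is $\mu^{-k}(i)$. Hence such a node is
$p=\mu^{N_i/2}(i)$, and $a_{ip}=a_{pi}=-1$. Put $s_i=2$ if it exists and $s_i=1$
otherwise. For $(i,j)\in\mathbb I$ put $m_{ij}=1-a_{ij}$ and
$d_{ij}=|\Gamma_{ij}|$. Since $N_i\Z_N\subset\Gamma_{ij}$, the integer $d_i$
divides $d_{ij}$.

\subsection{Restricted modules}
Let $W=W^0[[\hbar]]$ for a complex vector space $W^0$. Let $\E_\hbar^{(m)}(W)$
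consist of the series $\psi(z_1,\dots,z_m)$ with coefficients in
$\mathrm{End}_{\C[[\hbar]]}W$ such that, for all $v\in W$ and $M\ge1$, the
exponents in $\psi v$ modulo $\hbar^M$ are bounded below. In such a series one
may substitute $z_a=\gamma z_b$ for any $\gamma\in\C[[\hbar]]^\times$. Set
\[
F_{ij}(z,w)=\prod_{k\in\Gamma_{ij}}\bigl(z-\xi^kq_i^{\pm a_{i\mu^k(j)}}w\bigr),
\qquad
G_{ij}(z,w)=\prod_{k\in\Gamma_{ij}}\bigl(q_i^{\pm a_{i\mu^k(j)}}z-\xi^kw\bigr).
\]

\begin{de}
A \emph{restricted module} is such a $W$ together with currents
$x_i(z)\in\E^{(1)}_\hbar(W)$, $i\in I$, satisfying
\begin{align*}
&\text{(Q0)}&&x_{\mu(i)}(z)=x_i(\xi^{-1}z),\\
&\text{(Q8)}&&F_{ij}(z,w)x_i(z)x_j(w)=G_{ij}(z,w)x_j(w)x_i(z).
\end{align*}
\end{de}

These are the restricted $\mathcal U^l_\hbar(\hat\g_\mu)^\pm$-modules of
\cite{CJKT}. The \emph{normal ordered product} is
\begin{gather*}
\nop{x_{i_1}(z_1)\cdots x_{i_m}(z_m)}
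=\prod_{a<b}f_{i_ai_b}(z_a,z_b)\cdot x_{i_1}(z_1)\cdots x_{i_m}(z_m),\\
f_{ij}(z,w)=F_{ij}(z,w)\prod_{k\in\Z_N,\ \mu^k(j)=i}(z-\xi^kw)^{-1},
\end{gather*}
with $f_{ij}(z,w)$ expanded in ascending powers of $w$. Lemma \ref{lem:Omega}
shows that the products we need belong to $\E_\hbar^{(m)}(W)$.

Let $(i,j)\in\mathbb I$ and $m\ge1$. Let $f\in\C[[\hbar]][z^{d_i},w^{d_i}]$ be
homogeneous and $B=(B_0,\dots,B_m)\in\C[[\hbar]]^{m+1}$. With $\sigma\in S_m$
permuting $z_1,\dots,z_m$, define
\begin{align*}
D_{ij}(m,f,B)&=\sum_{\sigma}\sigma\Bigl\{\prod_{a<b}f(z_a,z_b)
 \sum_{r=0}^m(-1)^rB_r\\
&\hspace{6em}\times x_i(z_1)\cdots x_i(z_r)x_j(w)x_i(z_{r+1})\cdots x_i(z_m)\Bigr\},\\
P_{ij}(m,f,B)&=\sum_{\sigma}\sgn(\sigma)\,\sigma\Bigl\{\prod_{a<b}
 f(z_a,z_b)G_{ii}(z_a,z_b)\sum_{r=0}^m(-1)^rB_r\\
&\hspace{6em}\times\prod_{a\le r}G_{ij}(z_a,w)\prod_{a>r}F_{ij}(z_a,w)\Bigr\}.
\end{align*}
The \emph{affine quantum Serre relations} are
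\begin{align*}
&\text{(Q9)}&&\sum_{\sigma\in S_3}\sigma\bigl\{p_i(z_1,z_2,z_3)
 x_i(z_1)x_i(z_2)x_i(z_3)\bigr\}=0&&\text{if }s_i=2,\\
&\text{(Q10)}&&D_{ij}(m_{ij},p_{ij},B^{ij})=0&&\text{if }(i,j)\in\mathbb I,
\end{align*}
where $B^{ij}_r=\binom{m_{ij}}r_{q_i^{d_{ij}}}$ and
\begin{align*}
p_i(z_1,z_2,z_3)&=q_i^{\mp3d_i/2}z_1^{d_i}
 -(q_i^{d_i/2}+q_i^{-d_i/2})z_2^{d_i}+q_i^{\pm3d_i/2}z_3^{d_i},\\
p_{ij}(z,w)&=(z^{d_i}+q_i^{\mp d_i}w^{d_i})^{s_i-1}\,
 \frac{q_i^{\pm2d_{ij}}z^{d_{ij}}-w^{d_{ij}}}{q_i^{\pm2d_i}z^{d_i}-w^{d_i}}.
\end{align*}
In \cite{CJKT}, (Q10) is imposed for the pairs $(i,\mu^k(j))$ as well. By (Q0)
this only rescales $w$.

\subsection{The main theorems}

\begin{thm}[{\cite[Theorem 5.17]{CJKT}}]\label{thm:A}
A restricted module satisfies \textup{(Q9)} and \textup{(Q10)} if and only if it
satisfies \eqref{eq:main} for all $i,j\in I$ with $a_{ij}<0$.
\end{thm}

\begin{thm}[{\cite[Theorem 5.16]{CJKT}}]\label{thm:B}
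Let $W$ be a restricted module satisfying \textup{(Q9)}, and let $i,j,m,f,B$ be as
above. Consider the conditions
\begin{equation}\label{eq:mainl}
\nop{x_i(q_i^{a_{ij}}\xi_{d_{ij}}^lw)\,x_i(q_i^{a_{ij}+2}\xi_{d_{ij}}^lw)\cdots
x_i(q_i^{-a_{ij}}\xi_{d_{ij}}^lw)\,x_j(w)}=0
\end{equation}
for $0\le l<d_{ij}/d_i$.
\begin{enumerate}
\item If they hold and $P_{ij}(m,f,B)=0$, then $D_{ij}(m,f,B)=0$.
\item Suppose that $m=m_{ij}$, $B_m\ne0$ and $f(q_i^{\pm2k}w,w)\ne0$ for
$1\le k\le-a_{ij}$. If $D_{ij}(m,f,B)=0$, then they hold.
\end{enumerate}
\end{thm}

\begin{rem}
As printed in \cite{CJKT}, part (2) has no condition on $B$ and has the two
arguments of $f$ interchanged. This needs correcting. For $B=0$, and also for
$f=F_{ii}$ and $B=(0,\dots,0,1)$, one has $P_{ij}=0$, and $D_{ij}=0$ follows from
(Q8) alone. The hypotheses above are the ones that the last step of the proof in
\cite{CJKT} uses. Theorem \ref{thm:crit} below is more general in both
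directions.
\end{rem}

\section{Affine quantum Serre relations}\label{sec:serre}

Here we prove Theorems \ref{thm:A} and \ref{thm:B}, granting Proposition
\ref{prop:key}. Fix a restricted module $W$ and a node $i$.

\subsection{Normal ordered products and wheels}
Put
\[
s=s_i,\qquad t=q_i^{\pm d_i},\qquad\theta=-t,\qquad u_a=z_a^{d_i}\quad(1\le a\le m).
\]
By (Q0), $x_i(z_a)$ is a series in $u_a$. We call it $X_a$.

When a pair $(i,j)\in\mathbb I$ is given, we use one more index $0$ and put
\[
e=-a_{ij},\qquad n=d_{ij}/d_i,\qquad u_0=w^{d_i}.
\]
Write $x_j(w)=\sum_{\epsilon=0}^{d_i-1}w^\epsilon y_\epsilon(u_0)$. Every
identity under consideration is linear in $x_j(w)$, with coefficients depending
only on $w^{d_i}$. So it holds for $x_j(w)$ exactly when it holds for each
$y_\epsilon$, and we may replace $x_j(w)$ by $X_0=y_\epsilon(u_0)$.

For distinct $a,b\ge1$ set
\begin{equation}\label{eq:F}
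\begin{gathered}
F_{ab}=(u_a-\theta^2u_b)(u_a-\theta^{-1}u_b)^{s-1},\\
F_{a0}=u_a^n-t^{-en}u_0^n,\qquad F_{0a}=u_0^n-t^{-en}u_a^n.
\end{gathered}
\end{equation}
(Subscripts $a,b,c,0$ label variables, and $i,j$ label nodes.) The linking
conditions give $F_{ii}(z_a,z_b)=F_{ab}$, $G_{ii}(z_a,z_b)=-F_{ba}$,
$F_{ij}(z_a,w)=F_{a0}$ and $G_{ij}(z_a,w)=-F_{0a}$. Thus (Q8) gives
\begin{equation}\label{eq:exch}
F_{ab}X_aX_b=-F_{ba}X_bX_a\qquad(a\ne b,\ a,b\ge0).
\end{equation}

Let $S\subset\{0,\dots,m\}$, and let $\pi$ be an ordering $\prec_\pi$ of $S$. Let
$\bar\pi$ be the reverse ordering, and $\sgn\pi$ the sign of $\pi$ relative to the
ordering $1,2,\dots,m,0$. Let $X_\pi$ be the product of the $X_a$, $a\in S$, taken
in the order $\pi$, and put
\[
\Pi_\pi=\prod_{a\prec_\pi b}F_{ab},\qquad
\Delta_S=\prod_{a,b\in S,\ 0<a<b}(u_a-u_b).
\]

\begin{lem}\label{lem:Omega}
The series $\Omega_S=\sgn(\pi)\Pi_\pi X_\pi$ does not depend on $\pi$. It is the
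product of $\Delta_S$ and an element of $\E_\hbar^{(|S|)}(W)$ that is symmetric in
the $u_a$, $a\ne0$. This element is the normal ordered product of the $X_a$, with
$X_0$ written last.
\end{lem}

\begin{proof}
By \eqref{eq:exch}, $\Omega_S$ is unchanged when two neighbors in $\pi$ are
exchanged. Any index can be put last, so $\Omega_S\in\E_\hbar^{(|S|)}(W)$.
Permuting the $u_a$, $a\ne0$, amounts to changing $\pi$. So $\Omega_S$ is
alternating in these variables, and hence divisible by $\Delta_S$. The last
assertion holds because $f_{ii}(z_a,z_b)=F_{ab}/(u_a-u_b)$ and
$f_{ij}(z_a,w)=F_{a0}$.
\end{proof}

Let $K=\C((\hbar))$ and $R=K[u_0^{\pm1},\dots,u_m^{\pm1}]$.

\begin{de}
A \emph{wheel} is a subvariety of $\operatorname{Spec}R$ of one of two types.
\begin{itemize}
\item[(I)] Only for $s=2$: $u_b=\theta u_a$ and $u_c=\theta^2u_a$, for distinct
$a,b,c\ge1$. Its \emph{cycle} is $a\to b\to c\to a$.
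\item[(II)] $u_{b_r}=\zeta t^{2r-e}u_0$ for $0\le r\le e$, where
$b_0,\dots,b_e\ge1$ are distinct and $\zeta^n=1$. Its \emph{cycle} is
$b_e\to\dots\to b_0\to0\to b_e$.
\end{itemize}
A wheel is \emph{in $S$} if all indices on its cycle belong to $S$.
\end{de}

Wheels are irreducible, and $\Delta_S$ vanishes identically on none of them. For
each arrow $a\to b$ of its cycle, $F_{ab}$ vanishes on the wheel.

We say that $W$ satisfies (W1) if $s=1$ or $\Omega_{\{1,2,3\}}$ vanishes on the
wheels of type I in $\{1,2,3\}$. We say that it satisfies (W2) if
$\Omega_{\{0,\dots,e+1\}}$ vanishes on the wheels of type II in
$\{0,\dots,e+1\}$. In either case the same then holds for every $\Omega_S$ and
every wheel of that type in $S$. Indeed, if the set $Z$ of indices of the wheel is
put last, then $\Omega_S$ is a polynomial times a product of other currents times
$\Omega_Z$.

\begin{lem}\label{lem:dict}
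If $s=2$ and $j=\mu^{N_i/2}(i)$, then \eqref{eq:main} is equivalent to
\textup{(W1)}. If $(i,j)\in\mathbb I$, then \textup{(W2)} is equivalent to the
conditions \eqref{eq:mainl}, and also to \eqref{eq:main} for all pairs
$(i,\mu^k(j))$ with $k\in\Gamma_{ij}$.
\end{lem}

\begin{proof}
By (Q0) and the definition of $f_{ij}$, replacing $j$ by $\mu^k(j)$ in a normal
ordered product replaces $w$ by $\xi^{-k}w$. Now use Lemma \ref{lem:Omega}. In the
first case, \eqref{eq:main} evaluates $\Omega_{\{1,2,3\}}/\Delta_{\{1,2,3\}}$ at a
permutation of $t^{-1}w^{d_i}(1,\theta,\theta^2)$. In the second case, the two
families of conditions concern the wheels of type II with $\zeta=\xi_n^l$ and with
$\zeta=\xi^{kd_i}$. Both run through all $n$th roots of unity.
\end{proof}

\subsection{A criterion}
Let $\cI_S\subset R$ be the ideal generated by the $\Pi_\pi$, for all orderings
$\pi$ of $S$. Let $\cJ_S\subset R$ be the ideal of elements vanishing on all wheels
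in $S$. Any ordering puts the tail of some arrow of a given cycle before its head.
Therefore
\begin{equation}\label{eq:IJ}
\cI_S\subset\cJ_S .
\end{equation}
The following partial converse is proved in Section \ref{sec:key}.

\begin{prop}\label{prop:key}
For every $S$ one has $\Delta_S\cJ_S\subset\cI_S$.
\end{prop}

For a family $C=(C_\pi)$ of polynomials in $\C[[\hbar]][u_a\mid a\in S]$, indexed
by the orderings of $S$, put
\[
D(C)=\sum_\pi C_\pi X_\pi,\qquad P(C)=\sum_\pi\sgn(\pi)C_\pi\Pi_{\bar\pi}.
\]

\begin{thm}\label{thm:crit}
\textup{(1)} If $P(C)=0$ and $\Omega_S$ vanishes on all wheels in $S$, then
$D(C)=0$.

\textup{(2)} Suppose that the $C_\pi$ are homogeneous of one degree and that
$D(C)=0$. Let a wheel have the cycle $b_1\to\dots\to b_k\to b_1$, where
$\pi_0=(b_1,\dots,b_k)$ is an ordering of $S$. If $C_{\pi_0}$ does not vanish on
this wheel, then $\Omega_S$ does.
\end{thm}

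\begin{proof}
We first pass to scalar series. Take $v\in W$ and a linear form $\lambda$ on
$W^0$, extended to a map $W\to\C[[\hbar]]$. Let $\omega$ be a homogeneous component
of $\lambda(\Omega_Sv)$. By Lemma \ref{lem:Omega}, $\omega$ is a Laurent polynomial
modulo each power of $\hbar$, and it lies in $\Delta_ST$, where
\[
T=\C[u_0^{\pm1},\dots,u_m^{\pm1}]((\hbar))\supset R .
\]
All series below lie in the $T$-module
$\C[[u_0^{\pm1},\dots,u_m^{\pm1}]]((\hbar))$.

For $\pi=(a_1,\dots,a_k)$, let $\iota_\pi$ denote expansion in the field
$\C((u_{a_1}))\cdots((u_{a_k}))((\hbar))$. Thus $\iota_\pi(F_{ab}^{-1})$ is a series
in ascending powers of $u_b/u_a$ when $a\prec_\pi b$. This field contains the
homogeneous components of $\lambda(X_\pi v)$, so the component corresponding to
$\omega$ is $\sgn(\pi)\,\omega\,\iota_\pi(\Pi_\pi^{-1})$. All $\Pi_\pi$ have the
same degree. Hence $\lambda(D(C)v)$ is the sum, over all components $\omega$, of
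\[
\omega\,\Xi,\qquad\text{where}\quad
\Xi=\sum_\pi\sgn(\pi)\,C_\pi\,\iota_\pi(\Pi_\pi^{-1}).
\]

(1) Let $\rho$ be an ordering of $S$. After cancellation, the denominator of
$\Pi_\rho/\Pi_\pi$ consists of the $F_{ab}$ with $a\prec_\pi b$ and
$a\prec_{\bar\rho}b$. These are expanded in the same way by $\iota_\pi$ and
$\iota_{\bar\rho}$. Since $\Pi_\pi\Pi_{\bar\pi}=\prod_{a\ne b}F_{ab}$, we get
\[
\Pi_\rho\,\Xi=\iota_{\bar\rho}\Bigl(\Pi_\rho\,P(C)\Big/\prod_{a\ne b}F_{ab}\Bigr)=0 .
\]
So $\cI_ST$ annihilates $\Xi$, and it remains to see that $\omega\in\cI_ST$.

The ideal $\mathfrak p$ of a wheel is generated by linear forms $u_a-\gamma u_b$
with $\gamma\in\C[[\hbar]]^\times$. Dividing each coefficient of a power of $\hbar$
in $\omega$ by these forms, we see that $\omega\in\mathfrak pT$ for every wheel in
$S$. The rings $R$ and $T$ are obtained by inverting $\hbar$ in the Noetherian ring
$\C[[\hbar]][u_0^{\pm1},\dots,u_m^{\pm1}]$ and in its $\hbar$-adic completion. So
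$T$ is flat over $R$, and extension of ideals to $T$ preserves finite intersections
\cite[Theorems 8.8 and 7.4]{M}. By Proposition \ref{prop:key},
\[
\omega\in(\Delta_SR\cap\cJ_S)T=\Delta_S\cJ_ST\subset\cI_ST .
\]

(2) By homogeneity, $\omega\,\Xi=0$ for each $\omega$. For $1\le r<k$, the
polynomial $F_{b_rb_{r+1}}$ has a factor $1-Y_r$, where
$Y_r=\gamma_ru_{b_{r+1}}/u_{b_r}$ and $\gamma_r\in\C[[\hbar]]^\times$, and the wheel
is given by $Y_1=\dots=Y_{k-1}=1$. Set $u_{b_k}=1$ and regard everything as a series
in the $Y_r$. Multiply $\omega\,\Xi=0$ by the Laurent polynomial
$\Pi_{\pi_0}/\prod_r(1-Y_r)$. The term of $\pi$ becomes
\begin{equation}\label{eq:term}
\pm\,\omega\,C_\pi\ \iota_\pi\Bigl(\prod_r\frac1{1-Y_r}
\prod_{a\prec_{\pi_0}b,\ b\prec_\pi a}\frac{F_{ab}}{F_{ba}}\Bigr).
\end{equation}
If $\pi\ne\pi_0$, then $b_{r+1}\prec_\pi b_r$ for some $r$. For this $r$ the factor
$1-Y_r$ cancels. Each $F_{ba}^{-1}$ in \eqref{eq:term} is a monomial times a power
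series in $Y_1^{-1},\dots,Y_{k-1}^{-1}$. So, modulo $\hbar^M$, the exponent of $Y_r$
in \eqref{eq:term} is bounded above.

It follows that, modulo $\hbar^M$ and for large $L$, only $\pi_0$ contributes to the
coefficient of $(Y_1\cdots Y_{k-1})^L$. Its contribution is the value of
$\pm\omega C_{\pi_0}$ at $Y_1=\dots=Y_{k-1}=1$. Since $M$ is arbitrary, this value is
zero. Thus every $\omega$ vanishes on the wheel.
\end{proof}

\subsection{On the relations (Q9) and (Q10)}
Up to the factor $t^{3/2}$, the left side of (Q9) is $D(C)$ for $S=\{1,2,3\}$ and
\begin{equation}\label{eq:C9}
C_{(a,b,c)}=u_a-(t+t^2)u_b+t^3u_c .
\end{equation}

\begin{lem}\label{lem:Q9}
For $s=2$ and the family \eqref{eq:C9}, one has $P(C)=0$.
\end{lem}

\begin{proof}
The polynomial $P(C)$ is alternating and homogeneous of degree $7$. At $u_3=0$ we
have $F_{a3}=u_a^2$ and $F_{3a}=-tu_a^2$. So the three orderings with $1\prec2$
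contribute $F_{21}u_1^2u_2^2$ times
\[
t^2\bigl(u_1-(t+t^2)u_2\bigr)+t\,(u_1+t^3u_2)+\bigl(-(t+t^2)u_1+t^3u_2\bigr)=0,
\]
and by symmetry the other three also contribute zero. Hence $P(C)$ is a scalar
multiple of $\Delta_S\,u_1u_2u_3(u_1+u_2+u_3)$. By \eqref{eq:IJ} it vanishes at
$(1,\theta,\theta^2)$, so the scalar is zero.
\end{proof}

\begin{lem}\label{lem:Q10}
For $(i,j)\in\mathbb I$, one has $P_{ij}(m_{ij},p_{ij},B^{ij})=0$.
\end{lem}

\begin{proof}
Put $m=e+1$, $\tau=t^n$ and $U_a=u_a^n$. The product
$p_{ij}(z_a,z_b)G_{ii}(z_a,z_b)$ is $\tau^2U_a-U_b$ times a factor symmetric in
$a,b$. Remove the symmetric factors and set $u_0=1$. We must show that the
alternating sum over $S_m$ of $\prod_{a<b}(\tau^2U_a-U_b)\cdot\Sigma$ is zero, where
\[
\Sigma=\sum_{r=0}^m(-1)^r\binom mr_\tau
\prod_{a\le r}(\tau^{-e}U_a-1)\prod_{a>r}(U_a-\tau^{-e}).
\]
This alternating sum has degree at most $m$ in each $U_a$. So it is
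$\prod_{a<b}(U_a-U_b)$ times a linear combination of elementary symmetric
polynomials. At $U_a=\tau^{m+1-2a}Y$ the $k$th of these is a nonzero multiple of
$Y^k$. It therefore suffices to prove the vanishing at these values.

There $U_a=\tau^2U_{a+1}$, so only the identity permutation contributes. Put
$Q=\tau^2$ and $(Y;Q)_r=\prod_{k=0}^{r-1}(1-YQ^k)$. The Gaussian binomial
coefficient is
$\genfrac[]{0pt}{}mr=\frac{(Q;Q)_m}{(Q;Q)_r(Q;Q)_{m-r}}=\tau^{r(m-r)}\binom mr_\tau$.
The two products in $\Sigma$ become
\[
\tau^{-r(r-1)}Y^r(Y^{-1};Q)_r\qquad\text{and}\qquad(-\tau^{-e})^{m-r}(Y;Q)_{m-r},
\]
so that
\[
\Sigma=(-\tau^{-e})^m\sum_{r=0}^m\genfrac[]{0pt}{}mr Y^r(Y^{-1};Q)_r(Y;Q)_{m-r}.
\]
The $q$-Vandermonde formula \cite[Chapter 1]{GR} states that
\[
\sum_r\genfrac[]{0pt}{}mr Y^r(Y';Q)_r(Y;Q)_{m-r}=(YY';Q)_m .
\]
Taking $Y'=Y^{-1}$ gives $\Sigma=0$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:A} and \ref{thm:B}}
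Let $s=2$. By Lemma \ref{lem:Q9} and Theorem \ref{thm:crit}(1), (W1) implies (Q9).
Conversely, the coefficient $C_{(1,2,3)}$ in \eqref{eq:C9} takes the value
$(1+t^2)(1+t^3)\ne0$ at $(1,\theta,\theta^2)$. So (Q9) implies (W1), by Theorem
\ref{thm:crit}(2) and the symmetry of $\Omega_S/\Delta_S$.

Now let $(i,j)\in\mathbb I$ and $S=\{0,\dots,m\}$. For
\[
\pi=(\sigma(1),\dots,\sigma(r),0,\sigma(r+1),\dots,\sigma(m))
\]
put $C_\pi=(-1)^rB_r\prod_{a<b}f(z_{\sigma(a)},z_{\sigma(b)})$. Then
$D(C)=D_{ij}(m,f,B)$. We have $\sgn\pi=(-1)^{m-r}\sgn\sigma$, and rewriting
$\Pi_{\bar\pi}$ in terms of $G_{ii}$, $G_{ij}$ and $F_{ij}$ produces the sign
$(-1)^{\binom m2+r}$. Hence $P(C)=\pm P_{ij}(m,f,B)$.

In Theorem \ref{thm:B}(1), the hypotheses give (W1) and, by Lemma \ref{lem:dict},
(W2). So Theorem \ref{thm:crit}(1) applies. For Theorem \ref{thm:B}(2), take
$\pi_0=(1,\dots,m,0)$ and the wheels $u_a=\zeta t^{e+2-2a}u_0$. On them
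$u_a=t^{2(b-a)}u_b$ for $1\le a<b\le m$, so $C_{\pi_0}\ne0$ by hypothesis. Theorem
\ref{thm:crit}(2) gives (W2), that is, \eqref{eq:mainl}. This proves Theorem
\ref{thm:B}.

The data $(m_{ij},p_{ij},B^{ij})$ satisfy the hypothesis of part (1) by Lemma
\ref{lem:Q10}, and those of part (2) because $t$ is not a root of unity. So (Q9) and
(Q10) together are equivalent to (W1) for all $i$ and (W2) for all
$(i,j)\in\mathbb I$. By Lemma \ref{lem:dict}, this is Theorem \ref{thm:A}.\qed

\begin{rem}
We recall, in the present notation and for the sign $+$, how
\cite[Proposition 6.1]{CJKT} applies Theorem \ref{thm:A} to obtain the monoidal and
Hopf structures. On the tensor product of two restricted $\qtar$-modules,
Drinfeld's coproduct lets $x_i(z)$ act as the sum of
\[
x_i'(z)=x_i(z)\otimes1\qquad\text{and}\qquad
x_i''(z)=\phi_i^-(zq^{c_1/2})\otimes x_i(zq^{c_1}).
\]
Here $c_1$ is the central element acting on the first factor, and the Cartan current
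$\phi_i^-(z)$ is a power series in $z$. Any two such summands obey (Q8). Hence
\[
\Omega_S=\sum_{Z\subset S}\pm\Bigl(\prod_{a\in Z,\ b\in S\setminus Z}F_{ab}\Bigr)
\Omega''_Z\,\Omega'_{S\setminus Z},
\]
and each $\Omega''_Z\Omega'_{S\setminus Z}$ lies in $\E_\hbar^{(|S|)}$. Restrict to a
wheel whose set of indices is $S$. The terms with $Z=\emptyset$ and $Z=S$ vanish by
Theorem \ref{thm:A}, and the others vanish because the cycle leaves $Z$. So the Serre
relations hold on the tensor product.
\end{rem}

\section{Proof of Proposition \ref{prop:key}}\label{sec:key}

This section involves only the polynomials \eqref{eq:F}. We argue by induction on
$|S|$. If $|S|\le1$ then $\cI_S=R$, so let $|S|\ge2$. Write $S'=S\setminus\{0\}$, and
$S\setminus a$ for $S\setminus\{a\}$. Monomials are units in $R$, so an element that is
to be divided may always be assumed to be a polynomial.

We use three facts. The first two hold because the wheels in $Z$ put no condition on
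$u_a$ for $a\notin Z$. The third follows from the induction hypothesis by placing $a$
first or last in an ordering.
\begin{itemize}
\item[(a)] Let $a\notin Z$. If $h\in\cJ_Z$ is divided by a polynomial monic in $u_a$,
then the quotient and the remainder lie in $\cJ_Z$.
\item[(b)] If $\ell h\in\cJ_Z$, where $\ell$ is a linear form involving some $u_a$
with $a\notin Z$, then $h\in\cJ_Z$.
\item[(c)] For $a\in S$, each of $\prod_{b\in S\setminus a}F_{ab}$ and
$\prod_{b\in S\setminus a}F_{ba}$ multiplies $\Delta_{S\setminus a}\cJ_{S\setminus a}$
into $\cI_S$.
\end{itemize}

\subsection{Two interpolations}
Let $E(z)=z^n-t^{-en}u_0^n$ if $0\in S$, so that $E(u_a)=F_{a0}$. Let $E(z)=1$ if
$0\notin S$. Put
\[
H(z)=E(z)\,E(\theta z)^{s-1}\prod_{b\in S'}(z-\theta^2u_b).
\]

\begin{lem}\label{lem:H}
For $a\in S'$ and $h\in\cJ_S$, one has $H(u_a)\Delta_{S\setminus a}\,h\in\cI_S$.
\end{lem}

\begin{proof}
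If $s=1$, then $H(u_a)$ is a multiple of $\prod_{b\in S\setminus a}F_{ab}$ and (c)
applies. Let $s=2$. Below, $b$ runs over $S'\setminus a$ and $c$ over
$S'\setminus\{a,b\}$.

The specialization of $h$ at $u_a=\theta^{-1}u_b$ vanishes at $u_c=\theta u_b$ and at
$u_c=\theta^{-2}u_b$, since both are wheels of type I. These are the two zeros of
$F_{bc}$. Hence
\[
h|_{u_a=\theta^{-1}u_b}=h_b\prod_cF_{bc},
\]
and $h_b\in\cJ_{S\setminus\{a,b\}}$ by (a) and (b). Interpolate $E(\theta u_a)h$, as a
polynomial in $u_a$, at the points $\theta^{-1}u_b$:
\[
E(\theta u_a)\,h=g\prod_b(u_a-\theta^{-1}u_b)
+\sum_bE(u_b)\,h_b\prod_cF_{bc}\,\frac{\theta(u_a-\theta^{-1}u_c)}{u_b-u_c}.
\]
Here $g\in\cJ_{S\setminus a}$ by (a). Multiply by
$\Delta_{S\setminus a}E(u_a)\prod_b(u_a-\theta^2u_b)$. The left side becomes
$H(u_a)\Delta_{S\setminus a}h$, up to the unit $(1-\theta^2)u_a$. The first term on the
right then lies in $\cI_S$ by (c). The term indexed by $b$ becomes a multiple of
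\[
\Phi_b=\Delta_{S\setminus\{a,b\}}\,h_b\prod_{d\in S\setminus\{a,b\}}F_{ad}F_{bd}.
\]
By the induction hypothesis, $F_{ab}\Phi_b$ and $F_{ba}\Phi_b$ lie in $\cI_S$: use the
orderings that begin with $a,b$ and with $b,a$. Finally, $F_{ab}$ vanishes where
$u_a/u_b\in\{\theta^2,\theta^{-1}\}$, and $F_{ba}$ where
$u_a/u_b\in\{\theta^{-2},\theta\}$. So they generate the unit ideal of $R$, and
$\Phi_b\in\cI_S$.
\end{proof}

The inclusion $\Delta_S\cJ_S\subset\cI_S$ may be checked at each maximal ideal. Suppose
that it fails at $\fm$, and let a bar denote reduction modulo $\fm$. Say that
$b\in S'$ \emph{has position} $(\zeta,k)$ if
\[
\bar u_b=\zeta\,t^{-e}\theta^k\,\bar u_0,\qquad\zeta^n=1,\quad k\in\Z .
\]
A position is unique if it exists, because $\theta$ is not a root of unity.

\begin{lem}\label{lem:strings}
We have $0\in S$, every $b\in S'$ has a position, and different indices have different
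positions. For each $\zeta$, the occupied values of $k$ form an \emph{even string}
$0,2,4,\dots$ and an \emph{odd string} $-1,1,3,\dots$, without gaps. Either string may
be empty, and the odd one is empty if $s=1$.
\end{lem}

\begin{proof}
Let $H_0(z)\in R[z]$ be the remainder of $H(z)$ modulo $\prod_{b\in S'}(z-u_b)$. By
Lagrange's formula,
\[
\Delta_S\,H_0(z)=\sum_{a\in S'}\pm\,H(u_a)\,\Delta_{S\setminus a}
\prod_{b\in S'\setminus a}(z-u_b).
\]
By Lemma \ref{lem:H}, each coefficient of $H_0$ multiplies $\Delta_S\cJ_S$ into
$\cI_S$. These coefficients therefore lie in $\fm$, which means that
$\prod_{b\in S'}(z-\bar u_b)$ divides $\bar H(z)$.

For $\gamma\in(R/\fm)^\times$, let $\nu(\gamma)$ be the number of $b\in S'$ with
$\bar u_b=\gamma$. Let $\varepsilon(\gamma)$ be the multiplicity of $\gamma$ as a root
of $\bar E(z)\bar E(\theta z)^{s-1}$. Comparing multiplicities of roots gives
\begin{equation}\label{eq:nu}
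\nu(\gamma)\le\nu(\theta^{-2}\gamma)+\varepsilon(\gamma),\qquad\text{and so}\qquad
\nu(\gamma)\le\sum_{k\ge0}\varepsilon(\theta^{-2k}\gamma).
\end{equation}
As $S'\ne\emptyset$, this forces $0\in S$. The roots counted by $\varepsilon$ are
simple. They are at the positions $(\zeta,0)$ and, if $s=2$, $(\zeta,-1)$, so they lie
in distinct cosets of $\theta^{2\Z}$. The second inequality in \eqref{eq:nu} now shows
that $\nu\le1$ and that each index has a position. The first shows that there are no
gaps.
\end{proof}

\subsection{The remaining points}
By Lemma \ref{lem:strings}, $\Delta_S\notin\fm$. We obtain a contradiction by showing
that $\cJ_S\subset(\cI_S)_\fm$.

Draw an arrow $b\to a$ if $F_{ba}\in\fm$. In that case exactly one linear factor
$\ell_{ba}$ of $F_{ba}$ lies in $\fm$. By \eqref{eq:F}, an arrow into the position
$(\zeta,k)$ comes from $(\zeta,k+2)$, or from $(\zeta,k-1)$ if $s=2$, or from the index
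$0$ if $k=2e$. Localizing (c) gives
\begin{equation}\label{eq:loc}
\Bigl(\prod_{b\to a}\ell_{ba}\Bigr)\,(\cJ_{S\setminus a})_\fm\subset(\cI_S)_\fm
\qquad(a\in S').
\end{equation}
If some $a\in S'$ receives no arrow, we are done. So assume that each of them receives
one.

\smallskip
\emph{Case 1: all odd strings are empty.} Take a nonempty even string, occupied by
$Z=\{b_0,\dots,b_k\}$ in increasing order of position. Its top $b_k$ can receive an
arrow only from $0$, so $k=e$. Put $b_{e+1}=0$. The only arrow into $b_r$ comes from
$b_{r+1}$. Let $\alpha_r$ be its linear form.

The equations $\alpha_0=\dots=\alpha_e=0$ define a wheel of type II. Divide
$h\in\cJ_S$ by $\alpha_0$ in the variable $u_{b_0}$, then divide the remainder by
$\alpha_1$ in $u_{b_1}$, and so on. The last remainder is the restriction of $h$ to the
wheel, which is zero. Thus
\[
h=\sum_{r=0}^e\alpha_rg_r,\qquad\text{with }g_r\in\cJ_{S\setminus Z}\text{ by (a)}.
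\]
No other wheel in $S$ through $\fm$ involves an index of $Z$. Hence
$(\cJ_{S\setminus Z})_\fm=(\cJ_{S\setminus b_r})_\fm$, and \eqref{eq:loc} gives
$h\in(\cI_S)_\fm$.

\smallskip
\emph{Case 2: some odd string is nonempty.} Let it be $b_0,\dots,b_k$, with $b_r$ at
$(\zeta,2r-1)$. Its top can receive an arrow only from $(\zeta,2k-2)$. So $k\ge1$, and
for $1\le r\le k$ the position $(\zeta,2r-2)$ is occupied, say by $a_r$. Put
\[
\alpha_r=u_{b_{r+1}}-\theta^2u_{b_r}\quad(0\le r<k),\qquad
\beta_r=u_{a_r}-\theta^{-1}u_{b_r}\quad(1\le r\le k),
\]
and $\alpha_k=\beta_0=1$. For $a=b_r$, the product in \eqref{eq:loc} is
$\alpha_r\beta_r$. We prove the following claim by descending induction on $r$. The
case $r=0$ is what we need.

\smallskip
\emph{If $h\in\cJ_S$ is divisible by $\beta_0\cdots\beta_r$, then $h\in(\cI_S)_\fm$.}

\smallskip
Write $h=\beta\,\beta_r\,h'$ with $\beta=\prod_{l<r}\beta_l$. By (b),
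$\beta h'\in\cJ_{S\setminus b_r}$. If $r=k$, then \eqref{eq:loc} proves the claim.

Let $r<k$. The equations $\alpha_r=\beta_{r+1}=0$ define a wheel of type I with indices
$b_r,a_{r+1},b_{r+1}$. None of $\beta_0,\dots,\beta_r$ vanishes identically on it, so
$h'$ does. Division by $\alpha_r$ in the variable $u_{b_r}$ therefore gives
$h'=\alpha_rg+\beta_{r+1}h''$, and
\[
h=\alpha_r\beta_r\cdot\beta g+\beta_0\cdots\beta_{r+1}\,h''.
\]
Since $\beta$ does not involve $u_{b_r}$, (a) shows that
$\beta g\in\cJ_{S\setminus b_r}$. So the first summand lies in $(\cI_S)_\fm$, by
\eqref{eq:loc}. By \eqref{eq:IJ}, the second then lies in $(\cJ_S)_\fm$. After
multiplication by an element outside $\fm$ it lies in $\cJ_S$, and the claim for $r+1$
applies to it. This proves the claim, and with it Proposition \ref{prop:key}.\qed

\end{document}
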